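\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\Vcb}{|V_{cb}|}
\newcommand{\Li}{{\rm Li}_2}

\begin{document}

\title{$\Vcb$ from $B\to D\ell\bar\nu_\ell(\gamma)$: the order-$\alpha$ recoil spectrum and the role of the spectator charge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Determinations of $\Vcb$ from $B\to D\ell\bar\nu_\ell$ describe QED by a constant $\eta_{\rm EW}=1.0066(50)$, sometimes with an estimated Coulomb factor $1+\pi\alpha$ for the neutral $B$ meson. We replace this prescription by a calculation of the photon-inclusive recoil spectrum at leading power in the heavy-quark expansion. Firstly, we write the interaction of the lepton with the light degrees of freedom as a charge flux through the light cone. Its effect on the rate is governed by functions that are odd in the Breit-frame lepton angle at every recoil $w$. It follows that the spectator produces no Coulomb factor. Apart from a positive direct-emission rate, its relative effect vanishes as $w\to1$, although the Born amplitude vanishes there too. Secondly, we calculate the rest of the correction analytically for all $w$, including hard photons. On top of $\eta_{\rm EW}^2$ it is $1.8\%$ at $w=1.1$ and $0.9\%$ at $w=1.5$, for both charge modes. Thirdly, we find that the factor multiplying $\Vcb$ in the total width is $1.012(3)$, where the error is a power-counting estimate. Published inputs then give $\Vcb=(39.4\pm0.6\pm0.6\pm0.1)\times10^{-3}$ for neutral and $(39.1\pm0.5\pm0.6\pm0.1)\times10^{-3}$ for charged $B$ mesons, with experimental, form-factor and QED errors.
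\end{abstract}

\maketitle

\section{Introduction}

The element $\Vcb$ of the Cabibbo-Kobayashi-Maskawa matrix~\cite{ckm} normalizes the unitarity triangle and enters many Standard Model predictions for rare decays. Its inclusive and exclusive determinations differ by about three standard deviations, so every percent-level ingredient of these determinations needs to be under control.

Fu {\it et al.}~\cite{Fu} extracted $\Vcb$ from $B\to D\ell\bar\nu_\ell$ with a light-cone sum rule for the form factor. For their reference $D$-meson distribution amplitude they found $41.28\times10^{-3}$ from neutral and $40.44\times10^{-3}$ from charged $B$ mesons, with theoretical errors of $12$--$14\%$ and no radiative correction. The form factor has since been obtained from lattice QCD~\cite{MILC,HPQCD} and from more complete sum rules~\cite{Gao}. Belle~II finds $(39.2\pm0.4\pm0.6\pm0.5)\times10^{-3}$~\cite{BelleII}, and a recent global fit of this channel gives $(40.3\pm0.8)\times10^{-3}$~\cite{Chen}.

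The formula that connects the rate to $\Vcb$ has not kept pace. Belle~II uses Sirlin's short-distance factor~\cite{Sirlin}, $\eta_{\rm EW}=1.0066\pm0.0050$, and multiplies the neutral mode alone by the estimate $1+\pi\alpha=1.023$ of Ref.~\cite{AM}. The branching-ratio analysis of Ref.~\cite{JS} treats this $2\%$ as an uncertainty. No lattice calculation of the correction is available~\cite{review}.

Several parts of the problem have been studied. References~\cite{scalar} use hadronic models, mainly scalar QED, although the lepton is energetic enough to resolve the mesons. Beneke {\it et al.}~\cite{BBFV} factorized the non-radiative amplitude and gave its hard coefficients at $q^2=0$, leaving an unknown QED-dependent form factor. Papucci, Trickle and Wise~\cite{PTW} described real photons that do not change the heavy-quark velocity by four unknown functions. Bigi {\it et al.}~\cite{Bigi} calculated the partonic correction to the inclusive decay, including its $\pi^2$ term. The closest predecessor of our treatment of the spectator is Voloshin's~\cite{Voloshin}. For static mesons he showed that Coulomb exchange between the lepton and the spectator is a phase at leading power, and he obtained the first power correction.

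The static argument does not settle the physical case. The $B\to D$ amplitude is of first order in the recoil velocity, while the $B\to D^*$ amplitude is of zeroth order. A spin-dependent photon exchange of first order in the velocity mixes the two. It could therefore change the $B\to D$ normalization by an unknown amount of order $\alpha$, even at zero recoil. In this paper we show that this term is absent from the photon-inclusive rate, and we calculate the spectator-independent correction over the whole spectrum. To our knowledge both results are new.

Section~II states the result and derives it, treating in turn the light degrees of freedom, the virtual photons and the real photons. Section~III gives the numerical values and their consequences for $\Vcb$. Section~IV is a summary.

\section{Calculation technology}

Let $p=m_Bv$ and $p'=m_Dv'$ be the meson momenta, and define
\begin{equation}
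q=p-p',\qquad r=\frac{m_D}{m_B},\qquad w=v\cdot v'=\cosh\chi,\qquad \hat q^2=\frac{q^2}{m_B^2}=1+r^2-2rw .
\end{equation}
The recoil is defined by the hadrons, also when a photon is emitted. The spectrum then has no lepton-mass logarithms, and we set $m_\ell=0$. The Born spectrum is
\begin{equation}
\frac{d\Gamma_0}{dw}=\frac{G_F^2\Vcb^2}{48\pi^3}\,m_D^3(m_B+m_D)^2(w^2-1)^{3/2}\,{\cal G}^2(w),
\end{equation}
with $G_F$ taken from muon decay. We shall show that, summed over photons,
\begin{equation}
\frac{d\Gamma}{dw}=\frac{d\Gamma_0}{dw}\,\eta_{\rm EW}^2\left[1+\frac{\alpha}{\pi}K(w)+\alpha\,\delta_q(w)\right]+\frac{d\Gamma_{\rm DE}}{dw},
\qquad \eta_{\rm EW}=1+\frac\alpha\pi\ln\frac{M_Z}{m_B}. \label{main}
\end{equation}
The three new terms have the following properties.
\begin{itemize}
\item $K(w)$ is the same for neutral and charged $B$ mesons. It depends only on $w$ and $r$, and is given in Eq.~(\ref{K}).
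\item $\delta_q(w)$ depends on the spectator and is non-perturbative, but $\delta_q(w)={\cal O}(w-1)$.
\item $d\Gamma_{\rm DE}\geq0$ is the rate for direct photon emission through the spin of the light degrees of freedom. It is gauge invariant and infrared finite.
\end{itemize}

We work at order $\alpha$, and in this term we neglect relative corrections of order $\alpha_s(m_Q)$ and $\Lambda/m_Q$, where $\Lambda$ is the hadronic scale. Within it we may thus identify quark and meson masses, and ${\cal G}$ with the Isgur-Wise function $\xi$~\cite{IW}. The strong interaction at the scale $\Lambda$ is kept to all orders. We use the leading-power factorization of heavy-quark effective theory (HQET)~\cite{BBFV,Neubert}, and we assume as usual that its matrix elements can be expanded in the recoil velocity. Near the end point, $q^2\lesssim m_B\Lambda$, Eq.~(\ref{main}) holds only after integration over that region.

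\subsection{The light degrees of freedom}

Photons with energy of order $m_Q$, real or virtual, change the coefficient of the local HQET current. Photons collinear to the lepton see only the charge difference $Q_b-Q_c=Q_\ell$. At leading power the light quarks therefore enter only through soft photons. For these, the heavy quarks and the lepton form a conserved classical current
\begin{equation}
{\cal J}^\mu(x)=\int_0^\infty\!ds\left[Q_bv^\mu\delta^4(x+sv)+Q_cv'^\mu\delta^4(x-sv')+Q_\ell n^\mu\delta^4(x-sn)\right],
\end{equation}
where $n=(1,\bm n)$ is the lepton direction. The interaction is $e({\cal J}+j)\cdot A$, with $j$ the electromagnetic current of the light valence and sea quarks.

We use the Breit frame, in which $v$ and $v'$ have spatial parts $\mp\sinh(\chi/2)\,\bm e$. Let $L^\mu$ be the lepton current. The weak vertex is a matrix $h_0+\bm h\cdot\bm\sigma$ in the heavy-quark spin, with
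\begin{equation}
h_0=L^0,\qquad \bm h=(\bm L\cdot\bm e)\,\bm e+\cosh\frac\chi2\,\bm L_\perp-i\sinh\frac\chi2\,\bm e\times\bm L . \label{h}
\end{equation}
The soft amplitude is a matrix ${\cal S}=s_0+\bm s\cdot\bm\sigma$ in the spin of the light degrees of freedom. Without QED it is the real number $s^{(0)}=\xi(w)\cosh(\chi/2)$. Both mesons are spin singlets, so the decay amplitude is proportional to
\begin{equation}
h_0s_0-\bm h\cdot\bm s . \label{singlet}
\end{equation}
Since $q\cdot L=0$, we have $h_0={\cal O}(\chi)$, whereas $\bm h={\cal O}(1)$. We must therefore control $\bm s$ at order $\alpha\chi$.

The order-$\alpha$ rate has terms of the types ${\cal JJ}$, $jj$ and ${\cal J}j$. The ${\cal JJ}$ terms are numbers multiplying $s^{(0)}$ and are the same as for free quarks. Together with the hard and collinear photons they give $K(w)$.

{\it The $jj$ terms.} These do not involve $n$, and no axial vector can be formed from $\bm e$ alone. Hence the virtual term has $\bm s=0$. For the same reason the emission amplitude $s_0^\gamma+\bm s^\gamma\cdot\bm\sigma$ obeys $\sum_\gamma s_0^{\gamma*}\bm s^\gamma=0$, where the sum covers photon momenta and polarizations. The contribution to the squared amplitude is then
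\begin{equation}
|h_0|^2\Big[2s^{(0)}\,{\rm Re}\,\delta s_0+\sum_\gamma|s_0^\gamma|^2\Big]+\sum_\gamma|\bm h\cdot\bm s^\gamma|^2 . \label{jj}
\end{equation}
At $\chi=0$ the color source does not change, so the ground state is undisturbed and does not radiate. The bracket thus vanishes there. Being a scalar function of $\chi\bm e$, it is ${\cal O}(\chi^2)={\cal O}(w-1)$.

The last term of Eq.~(\ref{jj}) defines $d\Gamma_{\rm DE}$. It is gauge invariant because $j$ is conserved, and infrared finite because the soft-photon pole is spin independent. It is of order $\alpha\chi^2$, so its ratio to the Born rate need not vanish at $w=1$. It contains the feed-down $B\to D^{**}(\to D\gamma)\ell\bar\nu_\ell$ with a spin flip.

{\it The ${\cal J}j$ terms.} Let ${\cal T}^\mu(x)=\langle v'|T\,j^\mu(x)\,O(0)|v\rangle$, where $O$ changes the velocity of the color source from $v$ to $v'$. Virtual exchange connects ${\cal T}(x)$ and ${\cal J}(y)$ by $-e^2\langle TA(x)A(y)\rangle$. The interference of the two real-emission amplitudes connects them by $+e^2\langle A(y)A(x)\rangle$. The sum is $-e^2\theta(x^0-y^0)\langle[A(x),A(y)]\rangle$. In the photon-inclusive rate the two together therefore act as an amplitude correction
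\begin{equation}
\delta{\cal S}=-ie\int d^4x\,A^{\rm ret}_\mu(x)\,{\cal T}^\mu(x), \label{ret}
\end{equation}
where $A^{\rm ret}$ is the real, retarded field of ${\cal J}$. We use Feynman gauge.

The fields of the $b$ and $c$ quarks do not involve $n$, so they give $\bm s=0$. At $\chi=0$, ${\cal T}^\mu$ is the expectation value of a Hermitian operator, and $\delta s_0$ is imaginary. Their relative contribution to the rate is therefore ${\cal O}(\chi^2)$.

The field of the lepton vanishes outside the forward light cone. Inside the cone it is a pure gauge, as is familiar for a light-like charge~\cite{JKO}:
\begin{equation}
eA^{\rm ret}_\mu=\alpha Q_\ell\,\frac{n_\mu}{n\cdot x}=\alpha Q_\ell\,\partial_\mu\ln(n\cdot x).
\end{equation}
Because $\partial\cdot j=0$, Eq.~(\ref{ret}) reduces to two surface terms. On the surface at late time the $i0$ prescription selects the ground state, which is localized on the $D$-meson trajectory. That term is an imaginary multiple of $s^{(0)}$ and drops out of the rate. The other surface is the cone, which gives
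\begin{equation}
\delta{\cal S}_\ell=i\alpha Q_\ell\,\langle v'|\Phi(n)|v\rangle,\qquad
\Phi(n)=\int d^3x\,\Big[(j^0-\hat{\bm x}\cdot\bm j)\ln(n\cdot x)\Big]_{x^0=|\bm x|}. \label{cone}
\end{equation}

At $x^0=0$ the color source is at the origin whatever its velocity. The states $|v\rangle$ and $|v'\rangle$ thus lie in one Hilbert space, as in the derivation of the Bjorken sum rule~\cite{Bjorken}. Current conservation allows us to take the surface in Eq.~(\ref{cone}) infinitesimally outside the cone. By causality, the fields there are fixed by the data at $x^0=0$ away from the origin, and do not depend on the motion of the source. Hence $\Phi(n)$ is a single Hermitian operator, independent of $v$ and $v'$.

Rotations and parity give, with $\bm n\cdot\bm e=\cos\vartheta$,
\begin{equation}
\langle v'|\Phi(n)|v\rangle=Z_0(\chi,\cos\vartheta)+Z_1(\chi,\cos\vartheta)\,\bm\sigma\cdot(\bm n\times\bm e).
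\end{equation}
Hermitian conjugation exchanges $v$ and $v'$, which means $\bm e\to-\bm e$. At every recoil we therefore have
\begin{equation}
Z_0(\chi,\cos\vartheta)^*=Z_0(\chi,-\cos\vartheta),\qquad Z_1(\chi,\cos\vartheta)^*=-Z_1(\chi,-\cos\vartheta). \label{herm}
\end{equation}

The vector ${\rm Re}(L^{0*}\bm L)$ lies in the decay plane, and ${\rm Im}(L^{0*}\bm L)$ is normal to it. Equation~(\ref{h}) then gives $h_0^*\,\bm h\cdot(\bm n\times\bm e)=i\tau$ with real $\tau$. The square of Eq.~(\ref{singlet}) changes by
\begin{equation}
-2\alpha Q_\ell\,s^{(0)}\left[\,|h_0|^2\,{\rm Im}Z_0-\tau\,{\rm Re}Z_1\right]. \label{odd}
\end{equation}
By Eq.~(\ref{herm}), both ${\rm Im}Z_0$ and ${\rm Re}Z_1$ are odd in $\cos\vartheta$. A lepton-spectator Coulomb factor would be an angle-independent ${\rm Im}Z_0$, so it is excluded.

Finally we expand in the vector $\chi\bm e$. The term of $Z_0$ of order $\chi^0$ and the term of $Z_1$ of order $\chi$ cannot depend on $\vartheta$. By Eq.~(\ref{herm}) the first is real and the second is imaginary, so neither enters Eq.~(\ref{odd}). The second is the spin-mixing term described in the Introduction. We are left with
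\begin{equation}
{\rm Im}Z_0=c_0\,\chi\cos\vartheta+{\cal O}(\chi^2),\qquad {\rm Re}Z_1=c_1\,\chi^2\cos\vartheta+{\cal O}(\chi^3),
\end{equation}
where $c_{0,1}$ are constants. At lowest order $|h_0|^2\propto\chi^2\sin^2\vartheta$, $\tau\propto\chi\sin^2\vartheta$, and the lepton phase space is isotropic. The $\chi^3$ term of Eq.~(\ref{odd}) therefore integrates to zero. The remainder is ${\cal O}(\chi^4)$, which is ${\cal O}(\chi^2)$ relative to the Born rate. This completes the derivation of $\delta_q(w)={\cal O}(w-1)$.

\subsection{Virtual corrections}

It remains to calculate the quark-level process with the spin projection
\begin{equation}
\bar u_c\Gamma u_b\ \to\ \tfrac14{\rm Tr}\left[(1+\slashed v')\Gamma(1+\slashed v)\right]. \label{proj}
\end{equation}
The Born amplitude becomes $\bar u_\ell\slashed uP_Lv_\nu$, with $u=v+v'$. We denote the lepton momenta by $\ell$ and $\nu$.

From now on we work in the rest frame of $q$, where the mesons have the same three-momentum. Their rapidities $\eta_b$ and $\eta_c=\eta_b+\chi$ define
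\begin{equation}
\kappa_b=\coth\eta_b=\frac{1-rw}{r\sinh\chi},\qquad \kappa_c=\coth\eta_c=\frac{w-r}{\sinh\chi},\qquad
\kappa_u=\frac{u^0}{|\bm u|}=\frac{1-r}{1+r}\coth\frac\chi2 .
\end{equation}
For the cosine $C$ of an angle measured from the meson direction, we write
\begin{equation}
\langle f\rangle=\frac12\int_{-1}^1dC\,f,\qquad \langle f\rangle_0=\frac34\int_{-1}^1dC\,(1-C^2)f .
\end{equation}
The second average uses the Born distribution of the lepton. With $C$ referring to the lepton, we set $\zeta_i=\cosh\eta_i-C\sinh\eta_i$ and
\begin{equation}
y_b=\frac{2v\cdot\ell}{m_B}=1-rw-rC\sinh\chi,\qquad y_c=\frac{2v'\cdot\ell}{m_D}=\frac{w-r-C\sinh\chi}{r}.
\end{equation}

At order $\alpha$, the Standard Model amplitude expressed through $G_F$ equals that of the local $V-A$ theory with a Pauli-Villars photon of mass $M_Z$~\cite{Sirlin}. Using $Q_b=Q_c+Q_\ell$, we distribute the wave-function factors over the three exchange graphs. The Born amplitude is multiplied by
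\begin{equation}
1+\frac{\alpha}{4\pi}\left[Q_bQ_\ell V_b-Q_cQ_\ell V_c+Q_bQ_cV_{bc}\right],\qquad
(Q_bQ_\ell,\,-Q_cQ_\ell,\,Q_bQ_c)=\left(\tfrac13,\tfrac23,-\tfrac29\right). \label{dip}
\end{equation}
Infrared divergences are regulated in $4-2\epsilon$ dimensions, with the $\overline{\rm MS}$ scale $\mu^2=q^2$. The poles are $-1/\epsilon^2-(5/2-2\ln\zeta_i)/\epsilon$ for $V_{i}$, $i=b,c$, and $2(\chi\coth\chi-1)/\epsilon$ for $V_{bc}$. We list the finite parts.

A Fierz transformation turns the $b\ell$ graph into the heavy-to-light vector vertex. In units of $\alpha/4\pi$, the coefficients of $\gamma^\mu$, $v^\mu$ and $\ell^\mu/v\cdot\ell$ are~\cite{SCET}, with $y=y_b$,
\begin{gather}
C_1=-2\ln^2\zeta_b+5\ln\zeta_b-\frac{3-2y}{1-y}\ln y-2\Li(1-y)-\frac{\pi^2}{12}-6,\nonumber\\
C_2=\frac{2}{1-y}+\frac{2y\ln y}{(1-y)^2},\qquad C_3=\frac{y(1-2y)\ln y}{(1-y)^2}-\frac{y}{1-y}.
\end{gather}
Between the lepton spinors $\slashed q=0$, so that $\slashed v\to r\slashed u/(1+r)$ and $\slashed v'\to\slashed u/(1+r)$. Equation~(\ref{proj}) then gives
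\begin{equation}
V_b=C_1+\frac{1-r-2rw}{2(1+r)}\,C_2+\frac{\hat q^2}{y(1+r)}\,C_3
=-2\ln^2\zeta_b-\frac52\ln\hat q^2-\frac{5\pi^2}{12}-6+2f_b ,
\end{equation}
where
\begin{equation}
f_b=\Li(y)+\ln y\ln(1-y)+\Big(2-3y+\frac{\hat q^2}{1+r}\Big)\frac{\ln y}{2(1-y)}-\frac r2\,\frac{1-y+y\ln y}{(1-y)^2}. \label{fb}
\end{equation}

The outgoing $c\ell$ pair is a Lorentz scalar after a Fierz transformation. The $\overline{\rm MS}$ heavy-to-light scalar vertex is~\cite{SCET}
\begin{equation}
-2\ln^2\frac{sm_D}{\mu}+\ln\frac{\mu}{m_D}+\frac{2\ln s}{1-s}-2\Li(1-s)-\frac{\pi^2}{12},\qquad s=-y_c-i0 .
\end{equation}
The product of mass and scalar current is scheme independent. The relative mass shift is $6\ln(M_Z/m)+3/2$ with the Pauli-Villars photon and $6\ln(\mu/m)+4$ in $\overline{\rm MS}$. We must therefore add $6\ln(M_Z/\mu)-5/2$, and obtain
\begin{gather}
{\rm Re}\,V_c=6\ln\frac{M_Z}{m_D}-2\ln^2\zeta_c-\frac52\ln\frac{\hat q^2}{r^2}+2\pi^2-\frac{5\pi^2}{12}-\frac52+2f_c,\\
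f_c=\Li(-y_c)+\ln y_c\ln(1+y_c)+\frac{\ln y_c}{1+y_c}. \label{fc}
\end{gather}
The term $2\pi^2$ contributes $\pi\alpha Q_c$ to the rate. As in the inclusive decay~\cite{Bigi}, it carries the charge of the charm quark.

The $bc$ graph is the known heavy-to-heavy vertex~\cite{Neubert}. With $P=tp+\bar tp'$ and $\bar t=1-t$, its projection is
\begin{equation}
V_{bc}=-6+3\ln\frac{r}{\hat q^2}+\int_0^1\frac{dt}{P^2}\Big\{2P\cdot(p+p')+\frac{2(1+w)m_D(\bar tm_B+tm_D)}{1+r}-(P^2+2p\cdot p')\ln\frac{P^2}{q^2}\Big\}.
\end{equation}
The rapidity $\eta$ of $P$ satisfies $|dt|/P^2=|d\eta|/(m_Bm_D\sinh\chi)$. With $\Psi(\eta)=2\int_0^\eta s\coth s\,ds=\eta^2+\Li(1-e^{-2\eta})$, the integral gives
\begin{align}
V_{bc}={}&-4+2(1-\chi\coth\chi)\ln\frac r{\hat q^2}+\Big[\frac{1-r}{1+r}+2(\eta_b+\eta_c)\coth\chi\Big]\ln\frac1r\nonumber\\
&+2\chi\coth\frac\chi2-2\coth\chi\,[\Psi(\eta_c)-\Psi(\eta_b)] . \label{Vbc}
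\end{align}

\subsection{Real photons}

We apply Eq.~(\ref{proj}) and the Chisholm identity to the three emission graphs. For a photon of momentum $k$ the amplitude is $e{\cal M}$, with
\begin{gather}
{\cal M}=\bar u_\ell\left[(J\cdot\varepsilon^*)\,\slashed u+a\,\slashed\varepsilon^*\slashed k\slashed u+b\,\slashed u\slashed\varepsilon^*\slashed k\right]P_Lv_\nu,\\
J=\frac{Q_\ell\,\ell}{\ell\cdot k}+\frac{Q_c\,p'}{p'\cdot k}-\frac{Q_b\,p}{p\cdot k},\qquad
a=\frac{Q_\ell}{2\ell\cdot k}-\frac{Q_c}{2p'\cdot k},\qquad b=\frac{Q_b}{2p\cdot k}.\nonumber
\end{gather}
The $a$ and $b$ terms produce opposite photon helicities and do not interfere. Let $N(X,Y)=4(X\cdot u)(Y\cdot u)-2u^2X\cdot Y$, so that the squared Born amplitude is $N(\ell,\nu)$. The polarization sum is
\begin{align}
\sum|{\cal M}|^2={}&-J^2N(\ell,\nu)+4a^2(\ell\cdot k)N(k,\nu)+4b^2(\nu\cdot k)N(\ell,k)\nonumber\\
&-2a\left[(\ell\cdot J)N(k,\nu)-(\ell\cdot k)N(J,\nu)\right]-2b\left[(\nu\cdot k)N(\ell,J)-(\nu\cdot J)N(\ell,k)\right]. \label{M2}
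\end{align}

Set $x=2q\cdot k/q^2$ and $z=1-x$, and write
\begin{equation}
\ell=t\Big(q-\frac kx\Big)+(1-t)\frac zx\,k+\ell_\perp,\qquad \nu=q-k-\ell ,
\end{equation}
where $\perp$ means orthogonal to $q$ and $k$. The lepton phase space is uniform in $t\in[0,1]$ and in the azimuth. We split it into a soft region $x<x_0$, a collinear region $x>x_0$, $t<t_0$, and a hard remainder, with $x_0,t_0\to0$.

{\it Hard region.} Terms of $J$ along $k$ drop out, so only $J_\perp$ is needed. We use $\ell\cdot k=t\,q\cdot k$ and $p_\perp=p'_\perp$. The azimuthal average replaces $\ell_\perp^\mu\ell_\perp^\nu$ by $-\frac12zq^2t(1-t)g_\perp^{\mu\nu}$. Equation~(\ref{M2}) then becomes a polynomial in $t$ plus a simple pole. Let $C$ now refer to the photon, and define
\begin{gather}
S=1-C^2,\qquad U=\tfrac12(\kappa_u-C),\qquad T=C+xU,\qquad d_i=\kappa_i-C,\nonumber\\
g=\frac{Q_c}{d_c}-\frac{Q_b}{d_b},\qquad X_i=\frac{Q_i(\kappa_b-\kappa_c)}{d_i}.
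\end{gather}
The $t$ integral of Eq.~(\ref{M2}) equals $4|\bm u|^2W/x^2$, where
\begin{align}
W={}&Q_\ell^2\Big\{S\Big[\frac{1+z^2}{2}\ln\frac1{t_0}-\frac{5z^2}3-\frac{3xz}2-\frac{x^2}2\Big]+z\Big[\frac43T^2-2xUC\Big]\Big\}
-Q_\ell\,gS\Big[\frac23zT+x(U+C)\Big]\nonumber\\
&-Q_\ell\,xX_c\Big[\frac{xS}2+\frac{zS}3+2xzU^2-\frac23zUT\Big]-Q_\ell\,xzX_b\Big[\frac43UT-\frac S6\Big]\nonumber\\
&+\frac23g^2S\,(T^2+zS)+\frac x3(X_b+X_c)\,gS\,(T+2zU)+x^2(X_b^2+X_c^2)\Big[\frac S{12}+\frac23zU^2\Big].
\end{align}
The angular average of the squared Born amplitude is $\frac23q^2|\bm u|^2$. The relative correction is therefore $\frac{3\alpha}{2\pi}\int_{x_0}^1\frac{dx}{x}\langle W\rangle$.

Since $W$ is a polynomial in $x$, this integral is immediate. We use $X_c=Q_\ell+gd_b$ and $X_b=Q_\ell+gd_c$. Apart from terms with $\ln x_0$ or $\ln t_0$, the result is $(\alpha/\pi)R$, with
\begin{align}
R&=\tfrac7{12}Q_\ell^2+\left\langle Q_\ell\,gR_1+g^2R_2\right\rangle, \label{R}\\
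R_1&=\tfrac12S(C-U)+\tfrac12d_b(UC-S)+d_c\left(\tfrac14S-UC\right),\nonumber\\
R_2&=S\left(2UC-S+\tfrac12U^2\right)+(d_b+d_c)S\left(\tfrac12C+\tfrac34U\right)+(d_b^2+d_c^2)\left(\tfrac1{16}S+\tfrac16U^2\right).\nonumber
\end{align}

{\it Collinear region.} Here $2\ell\cdot k<t_0xq^2$, and the lepton splitting function gives
\begin{equation}
\frac{\alpha Q_\ell^2}{2\pi}\int_{x_0}^1dx\Big\{\frac{1+z^2}{x}\Big[-\frac1\epsilon+\ln(t_0x^2z)\Big]+x\Big\}.
\end{equation}
The term with $\ln t_0$ cancels that of the hard region. The rest is
\begin{equation}
\frac{\alpha Q_\ell^2}{2\pi}\Big[\frac1\epsilon\Big(2\ln x_0+\frac32\Big)-2\ln^2x_0+\frac{21}4-\frac{\pi^2}3\Big].
\end{equation}

{\it Soft region.} Each pair $ij$ contributes $\frac{\alpha}{2\pi}x_0^{-2\epsilon}(2I_{ij}-I_{ii}-I_{jj})$, times its weight in Eq.~(\ref{dip}). The eikonal integrals are standard~\cite{FKS}. For $i=b,c$ they read
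\begin{gather}
I_{\ell\ell}=0,\qquad I_{ii}=-\frac1\epsilon-2\eta_i\kappa_i,\qquad I_{bc}=-\coth\chi\Big[\frac\chi\epsilon+\Psi(\eta_c)-\Psi(\eta_b)\Big],\nonumber\\
I_{i\ell}=\frac1{2\epsilon^2}-\frac{\ln\zeta_i}{\epsilon}-\frac{\pi^2}8+\ln^2\zeta_i+\Li(1-\zeta_ie^{\eta_i})+\Li(1-\zeta_ie^{-\eta_i}).
\end{gather}
The soft and collinear poles cancel the virtual ones at each lepton angle. The remaining $\ln x_0$ terms cancel against the hard region, whose $x\to0$ limit is the same eikonal factor $-J^2$.

\subsection{The function $K(w)$}

The terms $\ln^2\zeta_i$ cancel between the soft and virtual parts. The two lepton-quark pairs share the function
\begin{align}
\Sigma(\eta)&=\frac{21}8-\frac{\pi^2}2+\eta\kappa+\left\langle\Li(1-\zeta e^\eta)+\Li(1-\zeta e^{-\eta})\right\rangle_0\nonumber\\
&=\frac{53}{72}-\frac{\pi^2}2-2\eta^2+\frac{\kappa^2}3+\eta\kappa\Big(3-\frac{\kappa^2}3\Big),\qquad \kappa=\coth\eta . \label{Sigma}
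\end{align}
The $bc$ pair gives
\begin{equation}
F=\tfrac12V_{bc}+\eta_b\kappa_b+\eta_c\kappa_c-\coth\chi\,[\Psi(\eta_c)-\Psi(\eta_b)] .
\end{equation}
We add all contributions and remove the term $2\ln(M_Z/m_B)$, which is contained in $\eta_{\rm EW}^2$. The result is
\begin{equation}
\boxed{\;K(w)=\frac{2\pi^2}3-\frac{11}6-\frac{\ln r}3-\frac54\ln\hat q^2
+\frac13\big[\Sigma(\eta_b)+\langle f_b\rangle_0\big]+\frac23\big[\Sigma(\eta_c)+\langle f_c\rangle_0\big]-\frac29F+R\;} \label{K}
\end{equation}
with $f_b$, $f_c$ and $R$ given by Eqs.~(\ref{fb}), (\ref{fc}) and (\ref{R}). Only single angular integrals of explicit functions remain.

As $w\to1$, the term $g^2(d_b^2+d_c^2)U^2/6$ in $R$ is singular:
\begin{equation}
K(w)=\frac{(Q_c-rQ_b)^2(1+r^2)(1-r)^2}{6r^2(1+r)^2}\,\frac1{w^2-1}+{\cal O}(1). \label{sing}
\end{equation}
A hard photon thus removes the $P$-wave suppression, and the photon-inclusive spectrum starts as $(w^2-1)^{1/2}$. This term cannot be absorbed into a form factor that is regular at $w=1$.

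Two independent checks are available. First, at $q^2=0$ our virtual terms reproduce the sum of Eqs.~(32) and (33) of Ref.~\cite{BBFV}, up to the ultraviolet logarithm and scheme constants that belong to the Wilson coefficient.

Second, take $Q_b=0$ and $Q_c=1$, and let $r\to1$ at fixed $\Delta=m_B-m_D$. This is point-like neutron decay with a massless electron. Here $\eta_b=\eta_c=\eta$ and $\sqrt{q^2}=\Delta/\cosh\eta$, and the Born weight is $5\beta^4d\beta$ with $\beta=\tanh\eta$. Averaging over $\beta$ and the lepton angle gives
\begin{equation}
\overline R=\tfrac54,\qquad\overline{\ln\cosh\eta}=\tfrac{23}{15}-\ln2,\qquad\overline{\eta\kappa}=\tfrac53,\qquad\overline{\ln\zeta}=\tfrac34 ,
\end{equation}
and the dilogarithms in Eq.~(\ref{Sigma}) average to $-13/6-\pi^2/6$. The total correction becomes
\begin{equation}
\pi\alpha+\frac\alpha{2\pi}\Big[6\ln\frac{M_Z}{m_B}+\frac94+3\ln\frac{m_B}{2\Delta}+\frac{81}{10}-\frac{4\pi^2}3\Big].
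\end{equation}
This is the known result for $\beta$ decay with cutoff $M_Z$~\cite{beta}, including its constant.

\section{Numerical results and discussions}

\subsection{Input parameters}

We use $\alpha=1/137.036$, the physical meson masses in $d\Gamma_0$, and $r=0.354$ in $K$. For the form factor we take ${\cal G}(1)=1.0541(83)$~\cite{MILC} and the shape of Ref.~\cite{CLN} with slope $\rho^2=1.13(3)$~\cite{HFLAV}. The branching ratios are~\cite{JS}
\begin{equation}
{\cal B}(\bar B^0\to D^+\ell\bar\nu_\ell)=2.17(7)\%,\qquad {\cal B}(B^-\to D^0\ell\bar\nu_\ell)=2.31(6)\%,
\end{equation}
with correlation $0.29$. The lifetimes are $1.517(4)$~ps and $1.638(4)$~ps, as in Ref.~\cite{BelleII}. All numbers below follow from evaluating the formulas above, with low-order quadrature where needed. No fit or simulation is involved.

\subsection{The recoil spectrum}

\begin{table}[htb]
\begin{tabular}{c|cccc|cc}
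\hline\hline
~~$w$~~ & ~$\Sigma(\eta_b)+\langle f_b\rangle_0$~ & ~$\Sigma(\eta_c)+\langle f_c\rangle_0$~ & $F$ & $R$ & $K$ & ~$\alpha K/\pi$~\\
\hline
1.1 & $-0.56$ & $-2.29$ & $0.31$ & ~3.09~ & ~7.72~ & $1.79\%$\\
1.2 & $-0.79$ & $-2.92$ & $0.14$ & 2.33 & 6.80 & $1.58\%$\\
1.3 & $-1.11$ & $-3.77$ & $-0.10$ & 1.92 & 6.14 & $1.43\%$\\
1.4 & $-1.62$ & $-5.07$ & $-0.47$ & 1.58 & 5.37 & $1.25\%$\\
1.5 & $-2.74$ & $-7.64$ & $-1.11$ & 1.24 & 4.02 & $0.93\%$\\
\hline\hline
\end{tabular}
\caption{The correction of Eq.~(\ref{K}) and its components for $r=0.354$. The prescription of Ref.~\cite{BelleII} replaces the last column by $2.3\%$ for neutral and by zero for charged $B$ mesons.}\label{tab}
\end{table}

Table~\ref{tab} shows that the correction falls by half across the central part of the spectrum. At the two ends,
\begin{equation}
K\simeq\frac{0.21}{w^2-1}+7.08\quad(w\to1),\qquad K\simeq-\frac12\ln^2\hat q^2-1.62\ln\hat q^2+2.3\quad(q^2\to0).
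\end{equation}
Both singularities are integrable against the Born spectrum. Weighting $K$ with that spectrum gives $\overline K\simeq4.5$, a correction of $1.0\%$ to the width.

We estimate the omitted terms by power counting; these estimates are not bounds. For power corrections we take $0.4\%$ of the rate, the size of the effect found in Ref.~\cite{Voloshin} when it is scaled to a spectator charge of $2/3$. For terms of order $\alpha\alpha_s$ we take $0.2\%$, a tenth of the full correction. For $\alpha\delta_q$ we take $\alpha(w-1)$ at the mean recoil $w\simeq1.4$, which is $0.3\%$. Adding these in quadrature, the factor that multiplies $\Vcb$ in the total width is
\begin{equation}
\eta_D=\eta_{\rm EW}\Big(1+\frac\alpha\pi\overline K\Big)^{1/2}=1.012\pm0.003 \label{etaD}
\end{equation}
for both modes. It replaces $1.018$ for neutral and $1.0066$ for charged $B$ mesons.

\subsection{The matrix element $\Vcb$ and its uncertainties}

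For a fixed form factor, Eq.~(\ref{etaD}) raises $\Vcb$ from the neutral width by $0.6\%$ and lowers $\Vcb$ from the charged width by $0.5\%$. We identify the measured branching ratios with the first term of Eq.~(\ref{main}). Direct emission is thus counted as background, like other feed-down from excited charmed mesons. Our inputs give $\int dw\,(w^2-1)^{3/2}{\cal G}^2=0.175\,{\cal G}^2(1)$ at $r=0.354$, and
\begin{align}
\Vcb(B^0/\bar B^0)&=(39.4\pm0.6\pm0.6\pm0.1)\times10^{-3},\\
\Vcb(B^\pm)&=(39.1\pm0.5\pm0.6\pm0.1)\times10^{-3}.
\end{align}
The errors come from experiment, the form factor and QED. The correlated average is $(39.2\pm0.8)\times10^{-3}$.

These values illustrate the use of Eq.~(\ref{main}). Their total error is much smaller than that of Ref.~\cite{Fu}, owing to the newer inputs, but it is not smaller than that of Refs.~\cite{BelleII,Chen}. Our advance over those works lies in the radiative correction. The slope we use was fitted without $K(w)$, in a restrictive parametrization, and we have ignored its correlation with the branching ratios. A full determination should fit the binned spectra with Eq.~(\ref{K}) and use Eq.~(\ref{M2}) for the photon acceptance. The sum over photons matters here, because Eq.~(\ref{ret}) does not apply when photons with energy of order $\Lambda$ are vetoed.

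The ratio of the two widths is also affected. It contains no term $\pi\alpha$. The spectator enters it only through $\delta_q$, which vanishes at zero recoil, and through power corrections. This removes the specific effect that motivates the $2\%$ allowance made for $B\to D$ in Ref.~\cite{JS}, where the ratio is used to determine the $\Upsilon(4S)$ production fractions.

\section{Summary}

We have derived the order-$\alpha$ correction to the photon-inclusive $B\to D\ell\bar\nu_\ell$ spectrum at leading power in the heavy-quark expansion, Eqs.~(\ref{main}) and (\ref{K}).

The lepton acts on the light degrees of freedom through one Hermitian operator on the light cone. This excludes a spectator Coulomb factor. It also excludes the spin-mixing term that could have changed the normalization at zero recoil. The hadronic structure survives only in a positive direct-emission rate and in a term of order $\alpha(w-1)$, neither of which we have calculated.

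The rest of the correction is the function $K(w)$, which contains no hadronic parameter other than the mass ratio. It is common to both charge modes, varies substantially with the recoil, and includes a hard-photon term proportional to $1/(w^2-1)$. For the total width it gives $\eta_D=1.012(3)$. The error on $\Vcb$ is at present dominated by the data and the form factor. As these improve, Eq.~(\ref{main}) can be used in place of the constant $\eta_{\rm EW}$ and the estimated Coulomb factor.

\end{document}
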